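# Solving Discounted Payoff Games with a Fixed Discount Factor Exactly in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In a discounted payoff game, two players move a token along the edges of a weighted digraph with $n$ vertices and $m$ edges. For a fixed discount factor $\gamma$, value iteration approximates the values in near-linear time. Finding optimal strategies has been much more expensive. Two moves can differ in value by $2^{-\Theta(n)}$ even if all rewards are $0$ or $1$, and the best known bound has been $\widetilde O(mn)$, even when arithmetic on long numbers is free.

We give a deterministic algorithm that finds all optimal moves of both players in $\widetilde O(m/(1-\gamma))$ time on the word RAM, for rational inputs with logarithmically many bits per number. This is optimal up to polylogarithmic factors for every fixed $\gamma$. The same bound holds for comparing values with thresholds, for which a linear-time algorithm was known only when $1/\gamma$ is an integer.

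The algorithm adapts an idea that Karczmarz, Nadara and Sokołowski developed for shortest paths with rational weights. We show that nearly optimal moves in a region of radius $\ell$ satisfy an exact linear system. This lets us simulate about $\ell$ steps of value iteration at once, using long numbers at only about $n/\ell$ vertices.

## 1 Introduction

Discounted payoff games are a standard model of long-term optimization against an adversary [Sha53, ZP96]. Each vertex of a digraph belongs to one of two players, Max and Min, and the owner of the current vertex chooses the next edge. If the play is $e_0e_1e_2\ldots$, then Min pays Max the amount $\sum_i\gamma^iw(e_i)$, where $w$ gives the edge rewards and $\gamma\in(0,1)$ is the discount factor. One-player games are also known as deterministic Markov decision processes.

These games are studied in two regimes. When $\gamma$ may approach $1$, they subsume mean-payoff and parity games, and the main concern has been polynomial-time solvability. When $\gamma$ is a constant, polynomial-time algorithms are classical, and the question is what the right exponent is. We study the second regime. Call a rational number *short* if its numerator and denominator have $O(\log m)$ bits.

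**Approximate and exact solutions.** One step of value iteration takes $O(m)$ arithmetic operations and shrinks the error by a factor of $\gamma$. For short inputs, inverse polynomial accuracy thus costs $\widetilde O(m/(1-\gamma))$ time.

This accuracy does not identify optimal moves. Let $\gamma=1/2$, and let Max choose between two paths of $k$ edges with zero rewards, which end in loops with rewards $0$ and $1$. The two moves differ in value by $2^{1-k}$, and value iteration needs about $k$ steps to notice. Bansal, Chatterjee and Vardi [BCV21] analyzed exact value iteration for fixed $\gamma$. They showed that it needs $\Theta(n)$ steps, and that it costs $O(mn)$ arithmetic operations and $\widetilde O(mn^2)$ bit operations. Strategy iteration is strongly polynomial for fixed $\gamma$ [Ye11, HMZ13], but the bound there is $\widetilde O(m)$ iterations, each of which reads the whole graph. To our knowledge, no truly subquadratic algorithm was known for sparse games, even for $\gamma=1/2$.

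> *1. For a fixed discount factor, can optimal strategies be found in near-linear time?*

**Thresholds.** A seemingly easier task is to decide whether the value of a vertex is at least a given number. Value iteration is no faster for this task in the worst case. Using automata that compare discounted sums with a constant, [BCV21] solved it in time linear in the size of the graph when $1/\gamma$ is an integer. The method stops there, because the relevant languages are not $\omega$-regular for other discount factors.

> *2. Can thresholds be decided in near-linear time for every fixed rational discount factor?*

**Long numbers in shortest paths.** A similar obstacle arises when Dijkstra's algorithm is run on short rational weights, where two distances may also be exponentially close. Karczmarz, Nadara and Sokołowski [KNS24] overcame it in near-linear time. Their idea has three parts.

- A near-tie that involves few edges is an exact tie.
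- Near-ties can be grouped into clusters of low diameter, and one sorted order per cluster then settles all of them.
- As a result, $b$ bits of precision are needed at only about $n/b$ vertices.

Their data structure relies on a growing tree whose distances are already final. A discounted game offers no such tree, since its values are defined by a cyclic system of equations. Moreover, cheaper comparisons alone would still leave $\Theta(n)$ steps of value iteration.

### 1.1 Our contribution

We answer both questions affirmatively.

**Theorem 1.1.** *Given a discounted payoff game with short rational rewards and a short rational discount factor $\gamma$, one can deterministically find all optimal moves of both players in $\widetilde O(m/(1-\gamma))$ time on the word RAM.*

For fixed $\gamma$, this is the time needed to read the input, up to polylogarithmic factors. For general $\gamma$, it matches the bound for *approximate* value iteration. The output consists of moves because the values may take $\Theta(n^2)$ bits in total, as in the example above. The values remain accessible in the following sense.

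**Corollary 1.2.** *In the setting of Theorem 1.1, let $x^*_v$ denote the value of a vertex $v$.*

1. *Any $k$ given comparisons, each of $x^*_u$ or $x^*_u-x^*_v$ with a short rational, can be decided exactly in $\widetilde O((m+k)/(1-\gamma))$ total time.*
2. *The vertices can be sorted by value in $\widetilde O(m/(1-\gamma))$ time.*
3. *Given the optimal moves, any single value can be computed exactly in $\widetilde O(n)$ time.*

The three-part idea above is due to [KNS24]. The new step is to apply it to the *equations* of the game. Within a cluster, near-ties let us cancel all rewards exactly. The clusters then speed up the convergence of value iteration as well as its comparisons.

Our bound is linear in $1/(1-\gamma)$ and depends on the bit-length of the rewards, so it is not strongly polynomial. We do not treat chance moves or edge-dependent discount factors.

### 1.2 Further related work

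For one-player games, Madani, Thorup and Zwick [MTZ10] gave an algorithm that uses $O(mn)$ arithmetic operations for any $\gamma$. Theorem 1.1 is polynomially faster whenever the input is short and $1/(1-\gamma)\le n^{1-\epsilon}$. Exact optimization of stochastic Markov decision processes was recently studied in [GST26].

Most recent work on two-player games concerns the regime $\gamma\to1$. It includes bounds for discounted games that do not depend on $\gamma$ [Koz21, ACSS24] and smoothed analyses [ACL26, LS26]. For mean-payoff games, recent preprints give quasipolynomial [Ope26] and strongly polynomial [Com26] algorithms. These bounds are far from linear.

We also use several classical tools. Discarding provably suboptimal moves goes back to MacQueen [Mac67]. Our clusters form a sparse neighborhood cover [AP90, ABCP98], and we cut them along a thin breadth-first layer, as in [Bak94]. We iterate over overlapping regions in the manner of Schwarz's domain decomposition method. Within a region we run a min-max variant of Dijkstra's algorithm [Knu77, KBB+08].

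## 2 Preliminaries

A *game* consists of a digraph $(V,E)$, a partition of $V$ between Max and Min, rewards $w:E\to\mathbb Q$, and a discount factor $\gamma=p/q\in(0,1)$. Loops and parallel edges are allowed, and $uv$ denotes an edge from $u$ to $v$. Every vertex has an outgoing edge, so $m\ge n$. We write $\operatorname{opt}_{uv}$ for the maximum over the edges leaving $u$ if Max owns $u$, and for the minimum otherwise. All norms are maximum norms, and the norm of an empty vector is $0$.

**Fact 2.1** ([Sha53, ZP96]). *The operator $(Tx)_u=\operatorname{opt}_{uv}\,(w(uv)+\gamma x_v)$ is a $\gamma$-contraction. Its unique fixed point $x^*$ is the vector of values of the game.*

The *slack* of an edge $uv$ is $|w(uv)+\gamma x^*_v-x^*_u|$. An edge is *tight*, or an *optimal move*, if its slack is zero. A positional strategy is optimal from every vertex exactly when it uses only tight edges. Deleting edges that are not tight leaves $x^*$ a fixed point, so it does not change the values.

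For $F\subseteq E$ and $C\subseteq V$, let $F[C]$ be the set of edges of $F$ with both ends in $C$. Let $\operatorname{vol}(C)$ be the sum of the degrees of the vertices of $C$ in the edge set under consideration, counting both incoming and outgoing edges.

**Numbers and the model.** Fix an integer $B\ge\log_2(4m)$ such that all numerators and denominators in the input have absolute value less than $2^B$. For short inputs, $B=O(\log m)$. Put $H=1/(1-\gamma)$ and $g=\ln(1/\gamma)$. We will often use
$$\gamma>2^{-B},\qquad H<2^B,\qquad 1/H\le g\le B,\qquad \|x^*\|<2^{2B}.$$
We work on a word RAM with $\Theta(\log(mB))$-bit words, and $\widetilde O(\cdot)$ hides factors polylogarithmic in $mB$.

**Fact 2.2.**

1. *Arithmetic on $P$-bit rationals takes $\widetilde O(P)$ time [SS71]. Hence $k$ affine maps with $O(B)$-bit rational coefficients can be composed exactly in $\widetilde O(kB)$ time, using a balanced product tree.*
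2. *For an $O(P)$-bit rational $s$, one can compute $\ln s$ (if $s>0$) and $e^s$ (if $s\le O(P)$) with additive error $2^{-P}$ in $\widetilde O(P)$ time [Bre76].*

## 3 Overview of the algorithm

In this informal section, $\gamma$ is a constant and the input is short.

### 3.1 Simulating many iterations at once

Suppose we have deleted all edges with slack above $2^{-\widetilde\Theta(\ell)}$, for some $\ell$. Consider a region of radius $\ell$ in the remaining graph, ignoring directions, and the linear system
$$\theta_u=w(uv)+\gamma\theta_v\qquad\text{for every edge } uv \text{ in the region.}$$
The values $x^*$ satisfy it approximately. Any inconsistency in the system is witnessed by $O(\ell)$ edges, so it would be a nonzero rational with $\widetilde O(\ell)$ bits. Such a number is too large to be compatible with so good an approximate solution. Therefore the system has an *exact* solution $\theta$.

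Subtracting $\theta$ from the values removes all rewards from the region. Suppose now that we fix values on its boundary. After the subtraction, each interior value is either zero or a boundary value times a power of $\gamma$. Once the fractional parts of the base-$\gamma$ logarithms of the boundary values are sorted, comparing two such numbers takes only short arithmetic. So the whole region can be solved in near-linear time, with long arithmetic only on its boundary.

We cover the graph by overlapping regions so that every vertex is about $\ell$ steps from the boundary of some region. We also arrange that the boundaries have $\widetilde O(n/\ell)$ vertices in total. We call these vertices *anchors*. In one *round*, we recompute each anchor in a region whose boundary is far from it. A round shrinks the error by a factor of $\gamma^{\widetilde\Omega(\ell)}$.

### 3.2 Doubling the precision

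To obtain $P$ bits at the anchors, we need $\widetilde O(P/\ell)$ rounds, each costing $\widetilde O(m+nP/\ell)$. This is too slow for $P\approx n$ and small $\ell$. For $P=\widetilde\Theta(\ell)$, however, the total is $\widetilde O(m)$.

That precision suffices to delete the edges with slack above $2^{-\widetilde\Theta(2\ell)}$. We cannot afford to compute all slacks to this precision, but the sorted order gives a coarse test that is good enough. We then repeat with $2\ell$ in place of $\ell$. After $O(\log n)$ stages, each connected component is a single region, and every remaining edge is tight.

## 4 The algorithm

We prove Theorem 1.1 in a form that makes the dependence on the bit-length explicit.

**Theorem 4.1** (Restatement of Theorem 1.1). *The set of tight edges can be computed deterministically in $\widetilde O(mB^2H)$ time.*

The algorithm maintains an edge set of the following kind.

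**Definition 4.2.** For an integer $\ell\ge1$, an *$\ell$-core* is a set $F\subseteq E$ that contains all tight edges and in which every edge has slack at most $2^{-20\ell B}$.

We need two lemmas. The first cancels the rewards in a region of a core.

**Lemma 4.3.** *Let $F$ be an $\ell$-core and let $C\subseteq V$. Suppose we are given a rooted spanning tree of $(C,F[C])$ of depth at most $\ell$, where directions are ignored. Then there is a vector $\theta\in\mathbb Q^C$ such that*
$$\theta_u=w(uv)+\gamma\theta_v\quad\text{for all }uv\in F[C],\qquad\qquad |\theta_v-x^*_v|\le2^{4\ell B}\quad\text{for all }v\in C.$$
*After $\widetilde O(\operatorname{vol}(C))$ preprocessing time, any $\theta_v$ can be computed exactly, as an $O(\ell B)$-bit rational, in $\widetilde O(\ell B)$ time.*

The second lemma performs one stage. Put $\kappa=4\lceil\log_2(2m)\rceil+1$.

**Lemma 4.4.** *Let $\ell=2\kappa r<n$ for an integer $r\ge1$. Given an $\ell$-core, one can compute a $2\ell$-core in $\widetilde O(mB^2H)$ time.*

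We first derive the theorem from these lemmas.

*Proof of Theorem 4.1.* Let $\ell_0=2\kappa$ and $N_0=\ell_0B$. Starting from the zero vector, perform $k=\lceil26N_0H\rceil$ steps of value iteration, rounding to multiples of $2^{-25N_0}$ after each step. This takes $\widetilde O(mB^2H)$ time. The resulting vector $y$ satisfies
$$\|y-x^*\|\le\gamma^k2^{2B}+H2^{-25N_0}\le2^{-22N_0}.$$
Keep the edges $uv$ with $|w(uv)+\gamma y_v-y_u|\le2^{-21N_0}$. The left-hand side differs from the slack by at most $2^{1-22N_0}$, so these edges form an $\ell_0$-core.

Apply Lemma 4.4 $O(\log n)$ times to obtain an $\ell$-core $F$ with $\ell\ge n$. We claim that every edge of $F$ is tight. Lemma 4.3 applies to each connected component of $(V,F)$. It gives a vector $\theta\in\mathbb Q^V$ with $\theta_u=w(uv)+\gamma\theta_v$ for all $uv\in F$. This vector is a fixed point for the game restricted to $F$, and so is $x^*$. Hence $\theta=x^*$, which proves the claim. ∎

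Section 4.1 proves Lemma 4.3. Section 4.2 constructs the regions, and Section 4.3 shows how to solve one of them. Section 4.4 combines these tools to prove Lemma 4.4. Throughout, we write $N=\ell B$, so that $N\ge B\ge2$.

### 4.1 Exact potentials

*Proof of Lemma 4.3.* Let $c$ be the root of the tree, and let $\varepsilon=2^{-20N}$. We express each $\theta_v$ as an affine function $\varphi_v$ of an unknown $t=\theta_c$. Put $\varphi_c(t)=t$. For a child $v$ of $u$, put
$$\varphi_v=\begin{cases}w(vu)+\gamma\varphi_u&\text{if the tree edge is }vu,\\ (\varphi_u-w(uv))/\gamma&\text{if the tree edge is }uv.\end{cases}$$
Then $\varphi_v(t)=\gamma^{h_v}t+\beta_v$ for an integer $h_v$ with $|h_v|\le\ell$. The constant $\beta_v$ is a sum of at most $\ell$ terms of the form $\pm\gamma^jw(e)$ with $|j|\le\ell$.

For an edge $e=uv\in F[C]$, define
$$f_e(t)=w(e)+\gamma\varphi_v(t)-\varphi_u(t)=a_et+b_e,\qquad\text{so that}\qquad a_e=\gamma^{h_v+1}-\gamma^{h_u}.$$
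We need a common root of all the $f_e$. We have $|a_e|\le\gamma^{-\ell}\le2^N$. The numbers $a_e$ and $b_e$ have a common denominator that is the product of $(pq)^{\ell+1}$ and at most $2\ell+1$ denominators of rewards. This denominator is less than $2^{(4\ell+3)B}\le2^{7N}$.

Let $t^*=x^*_c$ and $\Delta_v=|x^*_v-\varphi_v(t^*)|$. Tree edges have slack at most $\varepsilon$, so $\Delta_v\le(\Delta_u+\varepsilon)/\gamma$ whenever $v$ is a child of $u$. Hence $\Delta_v\le\ell2^N\varepsilon$ for all $v$. For every $e=uv\in F[C]$, it follows that
$$|f_e(t^*)|\le\varepsilon+\Delta_u+\Delta_v\le(2\ell+1)2^N\varepsilon\le2^{-18N}.$$

*Case 1: $a_e=0$ for all $e$.* Each $b_e=f_e(t^*)$ has denominator less than $2^{7N}$ and absolute value at most $2^{-18N}$. So $b_e=0$, and $t_0=0$ is a common root.

*Case 2: $a_e\ne0$ for some $e$.* For any $e'\in F[C]$,
$$|a_eb_{e'}-a_{e'}b_e|=|a_ef_{e'}(t^*)-a_{e'}f_e(t^*)|\le2^{1-17N}<2^{-14N}.$$
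The number on the left has denominator less than $2^{14N}$, so it is zero. Thus $t_0=-b_e/a_e$ is a common root. Moreover, $|t_0-t^*|=|f_e(t^*)|/|a_e|\le2^{-11N}$.

In both cases $|t_0-t^*|\le2^{2B}$. The vector $\theta_v=\varphi_v(t_0)$ satisfies all the equations, and
$$|\theta_v-x^*_v|\le2^N2^{2B}+\Delta_v\le2^{4N}.$$

In the preprocessing, we compute the integers $h_v$ and look for an edge $uv$ with $h_u\ne h_v+1$. This decides which case holds. To compute $\theta_v$, we compose the maps along at most three tree paths, using Fact 2.2. Two of the paths determine $t_0$, and the third gives $\varphi_v$. ∎

### 4.2 Pieces and anchors

From now on, fix an $\ell$-core $F$ with $\ell=2\kappa r<n$. All edges and paths are taken in $F$. We use the following form of a sparse neighborhood cover [AP90, ABCP98], which is proved in Appendix A.

**Lemma 4.5.** *For any integer $\rho\ge1$, one can compute in $\widetilde O(m)$ time pairs of sets $K_i\subseteq C_i\subseteq V$ with the following properties, where directions are ignored.*

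1. *The sets $K_i$ partition $V$.*
2. *The set $C_i$ contains all vertices within distance $\rho$ of $K_i$.*
3. *The graph $(C_i,F[C_i])$ comes with a spanning tree of depth at most $\kappa\rho$.*
4. *Every vertex belongs to at most $1+\log_2n$ sets $C_i$.*

Apply the lemma with $\rho=2r$. The trees have depth at most $\ell$, so Lemma 4.3 provides a vector $\theta^i$ on each $C_i$.

Fix $i$, and let $D_j$ be the set of vertices at *directed* distance exactly $j$ from $K_i$. The sets $D_0,\dots,D_{2r}$ are disjoint subsets of $C_i$. Hence some $t\in\{r+1,\dots,2r\}$ satisfies $|D_t|\le|C_i|/r$. The $i$th *piece* has *interior* $I_i=D_0\cup\dots\cup D_{t-1}$ and *boundary* $Z_i=D_t$, which may be empty. Breadth-first search finds both in $O(\operatorname{vol}(C_i))$ time.

Every edge leaving a vertex of $I_i$ ends in $I_i\cup Z_i$, and so belongs to $F[C_i]$. The *anchors* are the vertices of $A=\bigcup_iZ_i$. By the last property of the cover,
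$$\sum_i\operatorname{vol}(C_i)=\widetilde O(m),\qquad |A|\le\sum_i|Z_i|=\widetilde O(n/r)=\widetilde O(n/\ell).\tag{1}$$

For $z\in\mathbb R^{Z_i}$, let $L_i(z)$ be the vector $y$ on $I_i\cup Z_i$ that satisfies
$$y_a=z_a\quad(a\in Z_i),\qquad\qquad y_u=\operatorname{opt}_{uv}\,(w(uv)+\gamma y_v)\quad(u\in I_i).$$
It exists and is unique, because the equations on $I_i$ define a contraction.

**Lemma 4.6.** *Suppose $|z_a-x^*_a|\le\Delta$ for all $a\in Z_i$, where $\Delta\ge0$. Then $|L_i(z)_v-x^*_v|$ is at most $\Delta$ for $v\in I_i\cup Z_i$, and at most $\gamma^r\Delta$ for $v\in K_i$.*

*Proof.* Let $\Delta_v=|L_i(z)_v-x^*_v|$. Both $L_i(z)$ and $x^*$ satisfy the equations on $I_i$. Hence $\Delta_u\le\gamma\max_{uv}\Delta_v$ for $u\in I_i$. A positive maximum of $\Delta_v$ can therefore be attained only on $Z_i$, which proves the first claim.

An edge leaving $D_j$ ends in $D_0\cup\dots\cup D_{j+1}$. By induction on $k$, we get $\Delta_v\le\gamma^k\Delta$ on $D_0\cup\dots\cup D_{t-k}$. For $k=t>r$, this gives the second claim. ∎

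### 4.3 Solving a piece

Write $y=\theta^i+\xi$. Since $w(uv)+\gamma\theta^i_v=\theta^i_u$ for every edge leaving a vertex $u\in I_i$, the equations on the interior become
$$\xi_u=\gamma\cdot\operatorname{opt}_{uv}\xi_v\qquad(u\in I_i).\tag{2}$$

**Lemma 4.7.** *Fix the values $\xi_a$ for $a\in Z_i$. In the solution of (2), every $\xi_v$ is either zero or equal to $\gamma^d\xi_a$ for some $a\in Z_i$ and some integer $0\le d\le n$. Given the signs of the boundary values, these descriptions can be found with $\widetilde O(\operatorname{vol}(C_i))$ time and comparisons between numbers of the form $\gamma^d|\xi_a|$.*

*Proof.* The map $s\mapsto\max(s,0)$ is monotone and commutes with multiplication by $\gamma$. So the positive part of $\xi$ solves (2) for the positive parts of the boundary values. Similarly, the negative part of $\xi$ solves (2) with the players exchanged. We may therefore assume that the boundary values are non-negative.

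Insert the boundary vertices with positive values into a priority queue. Repeatedly extract a vertex $v$ of largest value, and scan the edges $uv$ with $u\in I_i$. If $u$ has never been inserted, insert it with value $\gamma\xi_v$ in either of two cases:

- Max owns $u$;
- Min owns $u$, and all edges leaving $u$ have now been scanned.

When the queue is empty, give the value $0$ to all vertices that were never inserted.

The extracted values are positive and non-increasing. Hence an inserted Max vertex receives $\gamma$ times the largest value of its successors, and an inserted Min vertex receives $\gamma$ times the smallest. If a Max vertex is never inserted, all its successors have value $0$. If a Min vertex is never inserted, at least one of its successors has value $0$. So the computed vector satisfies (2), whose solution is unique. Each vertex inherits its boundary vertex $a$ from a vertex extracted earlier, and $d$ grows by one. ∎

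We next make these comparisons cheap, and prepare the tests that will be used for deleting edges. Put
$$\mu=2^{-105N},\qquad\eta=2^{-50N}.$$

**Lemma 4.8.** *Let $z\in\mathbb Q^{Z_i}$ have $O(N)$-bit entries with $|z_a-x^*_a|\le2^{4N}$. In $\widetilde O(\operatorname{vol}(C_i)B+|Z_i|N)$ time, one can compute an implicit representation of a vector $\xi$ on $I_i\cup Z_i$ with the following properties.*

1. *We have $\theta^i+\xi=L_i(\hat z)$ for some $\hat z$ with $\|\hat z-z\|\le\mu$. Moreover, $\|\xi\|\le2^{5N}$.*
2. *The sign of each $\xi_v$ is known. Write $|\xi_v|=\gamma^{s_v}$ when $\xi_v\ne0$. For an $O(B)$-bit integer $j$, each of the inequalities $s_v\ge j$ and $s_u+j\le s_v+\eta$ can be tested in $O(B)$ time.*
3. *For any $v$, an $O(N)$-bit rational within $\mu$ of $\theta^i_v+\xi_v$ can be computed in $\widetilde O(N)$ time.*

*Proof.* For each $a\in Z_i$, compute $\zeta_a=z_a-\theta^i_a$ exactly. By Lemma 4.3, $|\zeta_a|\le2^{4N+1}$. If $|\zeta_a|\le\mu$, put $\xi_a=0$. Otherwise compute an $O(N)$-bit dyadic rational $\lambda_a$ within $2^{-7N}\mu$ of $\log_\gamma|\zeta_a|$, and put $\xi_a=\operatorname{sign}(\zeta_a)\gamma^{\lambda_a}$. Since $g\ge2^{-B}$, this takes $\widetilde O(N)$ time by Fact 2.2. The perturbation is
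$$|\xi_a-\zeta_a|\le2^{4N+1}\bigl(e^{g2^{-7N}\mu}-1\bigr)\le2^{4N+1}\cdot2B\cdot2^{-7N}\mu\le\mu.$$
Let $\hat z_a=\theta^i_a+\xi_a$, and extend $\xi$ to the interior by (2). The boundary values have absolute value at most $2^{5N}$, so the same holds in the interior by Lemma 4.7. This proves item 1.

Sort the fractional parts of all the numbers $\lambda_a$ and $\lambda_a+\eta$, giving equal ranks to equal fractional parts. This takes $\widetilde O(|Z_i|N)$ time. For an integer $d$, represent $\lambda_a+d$ or $\lambda_a+\eta+d$ by its integer part and the rank of its fractional part. Two such numbers compare as their representations do lexicographically. Since $|\lambda_a|=O(NH)=2^{O(B)}$, the representations have $O(B)$ bits whenever $d$ does.

Each comparison in Lemma 4.7 is a comparison of two exponents $\lambda_a+d$, so it now takes $O(B)$ time. The output describes each $s_v$ as some $\lambda_a+d$, which gives item 2.

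For item 3, compute $\theta^i_v$ by Lemma 4.3, and approximate $\gamma^{s_v}=e^{-gs_v}$ by Fact 2.2. The exponent has an $O(B)$-bit integer part and $\gamma^{s_v}\le2^{5N}$, so $O(N)$ bits of working precision suffice. ∎

### 4.4 Doubling the parameter of a core

*Proof of Lemma 4.4.* Construct the pieces and perform the preprocessing of Lemma 4.3 for each of them. By (1), this takes $\widetilde O(m)$ time.

**Computing the anchors.** We maintain a vector $z\in\mathbb Q^A$, initially zero. In a *round*, we apply Lemma 4.8 to every piece, using the current values of $z$ on its boundary. Then, for each anchor $a$, we take the piece $i$ with $a\in K_i$. We replace $z_a$ by the approximation of $\theta^i_a+\xi_a$ from item 3 of that lemma.

Let $\Delta^{(k)}$ be the largest error $|z_a-x^*_a|$ after $k$ rounds. By Lemmas 4.6 and 4.8,
$$\Delta^{(k+1)}\le\gamma^r(\Delta^{(k)}+\mu)+\mu.$$
Since $\Delta^{(0)}\le2^{2B}$ and $1/(1-\gamma^r)\le H$, we obtain
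$$\Delta^{(k)}\le\gamma^{rk}2^{2B}+2H\mu.$$
In particular, the error is always at most $2^{4N}$, as Lemma 4.8 requires.

We perform $k=\lceil110NH/r\rceil=\widetilde O(BH)$ rounds. Then $\gamma^{rk}\le2^{-110N}$, and so $\Delta^{(k)}\le2^{-108N}+2^{-103N}$. By (1), one round takes time
$$\widetilde O\Bigl(\sum_i\operatorname{vol}(C_i)B+\sum_i|Z_i|N+|A|N\Bigr)=\widetilde O\Bigl(mB+\frac n\ell\cdot\ell B\Bigr)=\widetilde O(mB).$$
All rounds together thus take $\widetilde O(mB^2H)$ time.

**Deleting edges.** Apply Lemma 4.8 to every piece once more, and put $\delta=2^{-100N}$. By Lemma 4.6, the vector $\xi$ obtained for piece $i$ satisfies
$$|\theta^i_v+\xi_v-x^*_v|\le\Delta^{(k)}+\mu\le\delta\qquad(v\in I_i\cup Z_i).$$
We decide the fate of an edge $uv\in F$ in the piece $i$ with $u\in K_i$. Let $\alpha=\xi_u$ and $\beta=\gamma\xi_v$. Since $w(uv)+\gamma\theta^i_v=\theta^i_u$, the slack of $uv$ differs from $|\alpha-\beta|$ by at most $2\delta$.

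Choose an integer $\Lambda$ with $2^{-45N}\le\gamma^\Lambda\le2^{-42N}$. Because $\gamma>2^{-N}$, the admissible real exponents form an interval of length more than $3$. So an approximate logarithm yields such a $\Lambda$, and it has $O(B)$ bits. We keep the edge if at least one of the following conditions holds:

- **(K1)** $|\alpha|\le\gamma^\Lambda$ and $|\beta|\le\gamma^\Lambda$;
- **(K2)** $\alpha$ and $\beta$ are nonzero, they have the same sign, and $|s_u-(s_v+1)|\le\eta$.

By item 2 of Lemma 4.8, testing all edges takes $O(mB)$ time. It remains to check that the kept edges form a $2\ell$-core.

*Every tight edge is kept.* A tight edge belongs to $F$ and has $|\alpha-\beta|\le2\delta$. Suppose (K1) fails. Then $\max(|\alpha|,|\beta|)>2^{-45N}>2\delta$, so $\alpha$ and $\beta$ are nonzero and have the same sign. The ratio of the smaller absolute value to the larger is at least $1-2^{1-55N}$. Therefore
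$$|s_u-(s_v+1)|\le\frac{-\ln(1-2^{1-55N})}{g}\le H\cdot2^{2-55N}\le\eta,$$
and (K2) holds.

*Every kept edge has small slack.* If (K1) holds, then $|\alpha-\beta|\le2^{1-42N}\le2^{-41N}$. If (K2) holds, then
$$|\alpha-\beta|\le2^{5N}(1-\gamma^\eta)\le2^{5N}g\eta\le B\,2^{-45N}\le2^{-41N}.$$
In both cases the slack is at most $2^{-41N}+2\delta\le2^{-40N}=2^{-20(2\ell)B}$. ∎

This completes the proof of Theorem 4.1, and hence of Theorem 1.1.

## 5 Comparing and reporting values

*Proof of Corollary 1.2.* To compare $x^*_u-x^*_v$ with $c$, add a new Max vertex with two outgoing edges. One leads to $u$ and has reward $0$. The other leads to $v$ and has reward $\gamma c$. No edge enters the new vertex, so the old values do not change. The two moves are worth $\gamma x^*_u$ and $\gamma(c+x^*_v)$. Hence the set of tight edges at the new vertex tells us whether $x^*_u-x^*_v$ is less than, equal to, or greater than $c$.

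To compare $x^*_u$ with $c$, let $v$ be a new vertex whose only outgoing edge is a loop with reward $0$. Adding all $k$ gadgets and applying Theorem 1.1 once proves item 1.

For item 2, use Batcher's sorting network [Bat68]. It has $O(\log^2n)$ layers of at most $n$ comparisons each, and we evaluate each layer by item 1.

For item 3, follow tight edges from $v$ until some vertex $u$ repeats. Compose the maps $s\mapsto w(e)+\gamma s$ along the resulting cycle. The composition has slope less than $1$, and its fixed point is $x^*_u$. Composing the maps along the path from $v$ to $u$ then gives $x^*_v$. By Fact 2.2, this takes $\widetilde O(n)$ time. ∎

## References

- **[ABCP98]** B. Awerbuch, B. Berger, L. Cowen, D. Peleg. Near-linear time construction of sparse neighborhood covers. *SIAM J. Comput.* 28(1), 1998.
- **[ACL26]** A. Asadi, K. Chatterjee, R. Luo. Algorithms with smoothed polynomial-time complexity for deterministic discounted-sum and mean-payoff games. arXiv:2610.14150.
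- **[ACSS24]** A. Asadi, K. Chatterjee, R. Saona, J. Svoboda. Deterministic sub-exponential algorithm for discounted-sum games with unary weights. arXiv:2405.02479.
- **[AP90]** B. Awerbuch, D. Peleg. Sparse partitions. *FOCS* 1990.
- **[Bak94]** B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.
- **[Bat68]** K. E. Batcher. Sorting networks and their applications. *AFIPS Spring Joint Computer Conference*, 1968.
- **[BCV21]** S. Bansal, K. Chatterjee, M. Y. Vardi. On satisficing in quantitative games. *TACAS* 2021. arXiv:2101.02594.
- **[Bre76]** R. P. Brent. Fast multiple-precision evaluation of elementary functions. *J. ACM* 23(2), 1976.
- **[Com26]** C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645.
- **[GST26]** A. Graur, A. Sidford, T.-W. Tu. Randomization for faster exact optimization of discounted Markov decision processes. arXiv:2606.05110.
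- **[HMZ13]** T. D. Hansen, P. B. Miltersen, U. Zwick. Strategy iteration is strongly polynomial for 2-player turn-based stochastic games with a constant discount factor. *J. ACM* 60(1), 2013.
- **[KBB+08]** L. Khachiyan, E. Boros, K. Borys, K. Elbassioni, V. Gurvich, G. Rudolf, J. Zhao. On short paths interdiction problems: total and node-wise limited interdiction. *Theory Comput. Syst.* 43(2), 2008.
- **[KNS24]** A. Karczmarz, W. Nadara, M. Sokołowski. Exact shortest paths with rational weights on the word RAM. *SODA* 2024. arXiv:2311.03321.
- **[Knu77]** D. E. Knuth. A generalization of Dijkstra's algorithm. *Inf. Process. Lett.* 6(1), 1977.
- **[Koz21]** A. Kozachinskiy. Polyhedral value iteration for discounted games and energy games. *SODA* 2021. arXiv:2007.08575.
- **[LS26]** B. Loff, M. Skomra. Smoothed analysis of policy iteration and value iteration for deterministic discounted and mean-payoff games played on any graph. arXiv:2610.22149.
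- **[Mac67]** J. MacQueen. A test for suboptimal actions in Markovian decision problems. *Oper. Res.* 15(3), 1967.
- **[MTZ10]** O. Madani, M. Thorup, U. Zwick. Discounted deterministic Markov decision processes and discounted all-pairs shortest paths. *ACM Trans. Algorithms* 6(2), 2010.
- **[Ope26]** OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, September 2026.
- **[Sha53]** L. S. Shapley. Stochastic games. *Proc. Natl. Acad. Sci. USA* 39(10), 1953.
- **[SS71]** A. Schönhage, V. Strassen. Schnelle Multiplikation großer Zahlen. *Computing* 7, 1971.
- **[Ye11]** Y. Ye. The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate. *Math. Oper. Res.* 36(4), 2011.
- **[ZP96]** U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theor. Comput. Sci.* 158, 1996.

## A Proof of Lemma 4.5

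We use the ball-growing method of [AP90, ABCP98]. Directions are ignored, and volumes are measured in $(V,F)$. Every vertex has a tight outgoing edge, so it has positive degree.

The construction works in phases. At the start of a phase, all vertices are *present*, and the set $W$ of *active* vertices consists of those not yet placed in any $K_i$. While $W$ is nonempty, choose $c\in W$. Let $X_j$ be the ball of radius $j\rho$ around $c$ in the subgraph induced by the present vertices. Find the least even $j\ge0$ such that
$$|W\cap X_{j+2}|\le2|W\cap X_j|\qquad\text{and}\qquad\operatorname{vol}(X_{j+2})\le2\operatorname{vol}(X_j).$$
Output $K_i=W\cap X_j$ and $C_i=X_{j+1}$. Then deactivate the vertices of $X_{j+2}$, and declare the vertices of $X_{j+1}$ no longer present. Active vertices always remain present. We repeat phases until every vertex has been placed, which gives property 1.

**Depth.** Each rejected value of $j$ more than doubles one of two quantities, both of which lie between $1$ and $2m$. So at most $2\log_2(2m)$ values are rejected, and $j+1\le\kappa$. The breadth-first tree of $X_{j+1}$ gives property 3.

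**Padding.** Let $v\in K_i$, and consider a path of length at most $\rho$ from $v$ in $(V,F)$. Suppose some vertex of this path was removed earlier in the phase. Consider the first step that removed such a vertex, and let $X'_{j'+1}$ be the ball it removed. Just before that step, the whole path was present. Hence $v\in X'_{j'+2}$, and $v$ was deactivated, a contradiction. So the path is present, and it lies in $X_{j+1}=C_i$. This gives property 2.

**Overlap and running time.** Each step places at least half of the vertices that it deactivates. Each phase therefore places at least half of the remaining vertices, and there are at most $1+\log_2n$ phases. The sets $C_i$ within one phase are disjoint, which gives property 4.

A step takes $O(\operatorname{vol}(X_{j+2}))=O(\operatorname{vol}(X_j))$ time, and it removes $X_j$ for the rest of the phase. Hence each phase takes $O(m)$ time. ∎
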